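\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{A short proof of the Borovik--Cherlin conjecture in ACF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karhum\"aki and Ramsey proved that the Borovik--Cherlin conjecture on generically $(n+2)$-transitive actions holds in algebraically closed fields of any characteristic, and that in general it follows from the Cherlin--Zilber conjecture. We give a short proof of both statements. A single Jordan block excludes abelian normal subgroups, and a dimension count, uniform in the Lie type, then identifies the action with that of $\PGL_{n+1}$ on $\mathbb{P}^n$.
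\end{abstract}

\maketitle

\section{Introduction}

Let a connected algebraic group $G$ over an algebraically closed field $F$ act faithfully and transitively on a variety $X$ of dimension $n\geqslant 1$. If $G$ has a dense orbit on $X^{n+2}$ then, as a permutation group, $(G,X)$ is $(\PGL_{n+1}(F),\mathbb{P}^n(F))$. This is a recent theorem of Karhum\"aki and Ramsey \cite{KR}. The purpose of this paper is to derive it from two elementary inequalities.

The question arose in the study of \emph{groups of finite Morley rank}, which carry a notion of dimension modelled on that of algebraic geometry. The \emph{Cherlin--Zilber conjecture} \cite{Cherlin,Zilber} predicts that the infinite simple ones are algebraic groups over algebraically closed fields. For permutation groups, Borovik and Cherlin made the following prediction (the terminology is recalled in Section~\ref{sec:main}).

\begin{conj}[{\cite[Problem 9]{BC}}]\label{conj:BC}
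Up to equivalence, the only faithful, transitive and generically $(n+2)$-transitive definable actions of connected groups of finite Morley rank on sets of rank $n\geqslant 1$ are those of $\PGL_{n+1}(F)$ on $\mathbb{P}^n(F)$, with $F$ an algebraically closed field.
\end{conj}

Freitag and Moosa \cite{FM} proved this for actions definable in an algebraically closed field of characteristic $0$, using work of Popov \cite{Popov}. Freitag, Jimenez and Moosa \cite{FJM} extended it to differentially closed fields of characteristic $0$. The result that we reprove is \cite[Theorem 2.9]{KR}, with both of its alternative hypotheses.

\begin{customthm}{\ref{th:main}}
Conjecture~\ref{conj:BC} holds, with a definable equivalence,
\begin{enumerate}[(a)]
\item for all actions definable in a model of $ACF$;
\item for all actions, if the Cherlin--Zilber conjecture is true.
\end{enumerate}
\end{customthm}

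The proof in \cite{KR} starts from Hrushovski's classification in rank $1$ and from the O'Nan--Scott theorem of Macpherson and Pillay \cite{MP}. It excludes the affine case by a theorem of Berkman and Borovik \cite{BB24}, whose proof occupies six papers and uses the classification of simple groups of even type. It then applies Brundan's theorem on double cosets \cite{Brundan}, examines the maximal parabolic subgroups type by type, and removes a finite centre by a theorem of Alt{\i}nel and Cherlin \cite{AC}. We use none of these. Our two inequalities are as follows.
\begin{itemize}
\item A connected reductive group acting faithfully and transitively in dimension $n$ has dimension at most $n+n+n^2$ (Proposition~\ref{prop:reductive}). The three terms bound the orbit, the unipotent radical of a stabiliser, and the reductive quotient of that stabiliser.
\item A group of automorphisms of a connected abelian group of rank $n$ is at most generically $n$-transitive (Lemma~\ref{lem:abelian}).
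\end{itemize}
Part (a) follows from these in a few lines. Part (b) needs one more step, Proposition~\ref{prop:simple}, because in an enriched field a definable subgroup of an algebraic group is not a priori Zariski closed.

Several ingredients have precedents. The induction in the main proof is a variant of the one in \cite{KR}. Bounding a transformation group through its isotropy representation is a classical method \cite{Kobayashi}; for the estimate on the unipotent radical, compare \cite[Lemma 3.1]{BT}. The statement of Lemma~\ref{lem:abelian} is the inequality in \cite[Theorem 3]{BB24}. Berkman and Borovik also had the idea of realising integer matrices on a generic tuple by group elements, which they do for signed permutation matrices, and the descending chain in our proof is recorded as folklore in \cite[Section 3.2]{BB22}. What we add is the choice of a Jordan block. It gives the bound at once and for every prime, including $2$.

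\section{Generically multiply transitive actions}\label{sec:main}

All definable objects live in a structure of finite Morley rank, and $\RM$ denotes the rank. In part (a) this structure is the field itself, so that rank is dimension. We use freely the basic theory in \cite{BN}: additivity of rank, the descending chain condition, connected components $G^\circ$, and the fact that the derived subgroup of a connected group is definable and connected. For linear algebraic groups we follow \cite{Humphreys}. Algebraic groups are identified with their groups of points, so a bijective homomorphism of algebraic groups counts as a definable isomorphism. \emph{Simple} means simple as an abstract group.

\begin{defn}[\cite{Popov,BC}]
A definable action of $G$ on $X$ is \emph{generically $k$-transitive} if some $G$-orbit in $X^k$ has a complement of rank less than $\RM(X^k)$.
\end{defn}

In this paper $X$ is always a connected group or a transitive set for a connected group. So $X^k$ has Morley degree $1$, and the condition just says that some orbit $\mathcal{O}\subseteq X^k$ has rank $k\RM(X)$. Taking images and fibres of $\mathcal{O}$ gives the following, by additivity of rank.

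\begin{fact}\label{fact:basic}
Suppose that $G$ is generically $k$-transitive on such a set $X$.
\begin{enumerate}
\item $\RM(G)\geqslant k\RM(X)$, and $G$ is generically $j$-transitive for $1\leqslant j\leqslant k$.
\item If $X\to Y$ is a definable equivariant surjection with fibres of constant rank, then $G$ is generically $k$-transitive on $Y$.
\item If $G$ is transitive and $k\geqslant 2$, then each point stabiliser is generically $(k-1)$-transitive on $X$.
\end{enumerate}
\end{fact}

\subsection*{Proofs}

We begin with the dimension count.

\begin{prop}\label{prop:reductive}
Let $G$ be a connected reductive group over an algebraically closed field $F$, and let $H$ be a closed subgroup of codimension $n\geqslant 1$ such that $G$ is faithful on $G/H$. Then $\dim G\leqslant n(n+2)$. If equality holds, then $H$ is connected and $(G,G/H)$ is definably isomorphic to $(\PGL_{n+1}(F),\mathbb{P}^n(F))$.
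\end{prop}

\begin{proof}
Let $U$ be the unipotent radical of $H^\circ$ and put $L=H^\circ/U$, so that
\[
\dim G=n+\dim U+\dim L .
\]

We first show that $\dim U\leqslant n$. Take a Borel subgroup $T_0\ltimes V_0$ of $H^\circ$ and a Borel subgroup $T\ltimes V$ of $G$ containing it, where $T_0\leqslant T$ are tori and $V_0\leqslant V$ are unipotent. As $G$ and $L$ are reductive, we have $\dim G=\dim T+2\dim V$ and $\dim L=\dim T_0+2\dim(V_0/U)$. Hence
\[
\dim H+\dim U=\dim T_0+2\dim V_0\leqslant \dim G .
\]
Thus $\dim U\leqslant n$, and in case of equality $H$ contains a Borel subgroup of $G$.

Next we show that $\dim L\leqslant n^2$. Let $\rho\colon H^\circ\to \GL(\mathfrak{g}/\mathfrak{h})=\GL_n(F)$ be induced by the adjoint action on the Lie algebras, and let $S$ be a torus in $\ker\rho$. Representations of $S$ are completely reducible, so $\mathfrak{g}=\mathfrak{g}^S+\mathfrak{h}$. The fixed space $\mathfrak{g}^S$ is the Lie algebra of $C_G(S)$ \cite[18.4]{Humphreys}. So the product map $C_G(S)\times H\to G$ has surjective differential at the identity, and $C_G(S)H/H$ is dense in $G/H$. Since $S$ fixes this set pointwise, faithfulness gives $S=1$. Thus $(\ker\rho)^\circ$ contains no non-trivial torus, so it is unipotent and lies in $U$. Therefore $\dim L\leqslant\dim\rho(H^\circ)\leqslant n^2$, and the inequality is proved.

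Suppose that equality holds. Then $H$ is parabolic, hence connected, $\dim U=n$, and $\rho$ induces a surjection $L\to\GL_n(F)$ with finite kernel. So $L$ has Lie rank $n$ and semisimple rank $n-1$. As $H$ is a proper parabolic subgroup, it follows that $G$ is semisimple of Lie rank $n$ and that $H$ is obtained by deleting one node $\alpha$ from the Dynkin diagram. The diagram is connected, since a component missing $\alpha$ would give a non-trivial normal subgroup of $G$ inside $H$.

Exactly $\dim U=n$ positive roots involve $\alpha$. The sum of the nodes of a connected subdiagram is always a root \cite[VI.1.6]{Bourbaki}, so the $n$ paths starting at $\alpha$ account for all of them. One of them is the highest root, which involves every node. Hence the diagram is a path with $\alpha$ at one end, and the highest root is the sum of the simple roots. There is no multiple bond, as this would give a root with a coefficient greater than $1$. So $G$ has type $A_n$. The isogeny $G\to\PGL_{n+1}(F)$ is bijective, because its kernel is central and so lies in $H$. It takes $H$ to the stabiliser of a point or of a hyperplane, and the inverse transpose map exchanges these two cases.
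\end{proof}

The second inequality holds in every structure of finite Morley rank.

\begin{lem}\label{lem:abelian}
Let $H$ act definably by automorphisms on a connected abelian group $A$ of rank $n\geqslant 1$. If the action is generically $k$-transitive, then $k\leqslant n$.
\end{lem}

\begin{proof}
Write $A$ additively. If $pA\neq A$ for some prime $p$, we may replace $A$ by the infinite connected group $A/pA$, by Fact~\ref{fact:basic}(2). So we may assume that $A$ is divisible or has prime exponent $p$.

Let $\mathcal{O}\subseteq A^k$ be the generic orbit. The map
\[
u(a_1,\dots,a_k)=(a_1,\ a_2+a_1,\ \dots,\ a_k+a_{k-1})
\]
is a definable bijection of $A^k$, so there is $\bar a\in\mathcal{O}\cap u^{-1}(\mathcal{O})$. Choose $h\in H$ with $h\bar a=u(\bar a)$. Then
\[
(h-1)a_1=0\qquad\text{and}\qquad (h-1)a_i=a_{i-1}\quad(1<i\leqslant k).
\]
The orbit $Ha_1$ has rank $n$. So $a_1\neq 0$, and an integer that kills $a_1$ kills $A$.

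Suppose that $A$ is divisible, so that $a_1$ has infinite order. Put $K_i=\ker(h-1)^i$. For $1\leqslant i\leqslant k$, the element $a_i\in K_i$ has infinite order modulo $K_{i-1}$, because $(h-1)^{i-1}a_i=a_1$. So the ranks of $K_0,\dots,K_k$ increase strictly, and $k\leqslant n$.

Suppose that $A$ has exponent $p$. Then $h$ acts unipotently on the finite group $V=\langle a_1,\dots,a_k\rangle$. We lift this action to a $p$-element in the standard way. The smallest definable subgroup $D$ containing $h$ is abelian, and it acts on $V$ through the finite $p$-group generated by $h|_V$. So, for a large enough power $q$ of $p$, the group $D^q$ of $q$-th powers is trivial on $V$, and $D^q=D^{q^2}$ by the descending chain condition. Write $h^q=d^q$ with $d\in D^q$. Then $g=hd^{-1}$ agrees with $h$ on $V$, and $g^q=1$.

Now $(g-1)^q=g^q-1=0$ on $A$. So the connected definable subgroups $A_i=(g-1)^iA$ decrease strictly, and hence drop in rank, until they reach $0$. In particular $A_n=0$. But $0\neq a_1\in A_{k-1}$, so $k\leqslant n$.
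\end{proof}

The next fact and proposition are needed only for part (b). The isomorphism and the field in the Cherlin--Zilber conjecture can always be taken to be definable \cite{Poizat}, and we use the conjecture in this form.

\begin{fact}\label{fact:standard}
The following hold in any structure of finite Morley rank.
\begin{enumerate}
\item Let $F$ be a definable algebraically closed field. A variety of dimension $d$ over $F$ has rank $d\RM(F)$. A Zariski-connected linear algebraic group over $F$ has no proper definable subgroup of finite index, since this is true of $F^+$ and $F^\times$.
\item A non-trivial connected group $G$ with no non-trivial abelian normal subgroup has an infinite definable simple normal subgroup $S$ \cite[Chapter 7]{BN}.
\item A connected group acting definably by automorphisms on a simple algebraic group induces only inner automorphisms \cite[Theorem 8.4]{BN}.
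\end{enumerate}
So, if the Cherlin--Zilber conjecture is true, then $G=S\times C_G(S)$ in (2).
\end{fact}

\begin{prop}\label{prop:simple}
Assume the Cherlin--Zilber conjecture. Let $G$ be an infinite simple group of finite Morley rank, $H$ a proper definable subgroup, and $n=\RM(G/H)$. Then $\RM(G)\leqslant n(n+2)$, with equality only if $(G,G/H)$ is definably isomorphic to $(\PGL_{n+1}(F),\mathbb{P}^n(F))$ for some algebraically closed field $F$.
\end{prop}

\begin{proof}
We use induction on $n$, and may assume that $\RM(G)\geqslant n(n+2)$. Regard $G$ as an algebraic group over a definable field $F$ of rank $f$, and let $M$ be the Zariski closure of $H$.

Suppose that $M\neq G$, and put $m=\dim G/M$. Then $fm\leqslant n$, and Proposition~\ref{prop:reductive} gives
\[
\RM(G)=f\dim G\leqslant fm(m+2)\leqslant n(n+2).
\]
So equality holds throughout. Hence $m=n$, $f=1$, the group $M$ is connected, and $(G,G/M)$ is $(\PGL_{n+1}(F),\mathbb{P}^n(F))$. As $H$ has finite index in $M$, we get $H=M$.

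It remains to show that $H$ cannot be Zariski dense. Suppose that it is. Passing to $H^\circ$, we may assume that $H$ is connected. A non-trivial subgroup normalised by $H$ has normal closure in the Zariski topology, so it is dense and has trivial centraliser. By Fact~\ref{fact:standard}, every connected definable subgroup containing $H$ is therefore simple. In particular $H$ is simple and $N_G(H)^\circ=H$. The latter means that $H$ fixes only finitely many points of $Y=G/H$. Since $\RM(H)\geqslant n(n+1)>e(e+2)$ for $1\leqslant e<n$, the induction hypothesis shows that every other $H$-orbit has rank $n$. So $H$ has finitely many orbits on $Y$.

The part of $\{(h,y)\in H\times Y: hy=y\}$ lying over any one orbit has rank $\RM(H)$. So the whole set has rank $\RM(H)$, and some $h\in H$ has only finitely many fixed points. The connected algebraic group $C=C_G(h)^\circ$ permutes these points, so it fixes them, and $C\leqslant H$. Moreover $C\neq 1$, since the conjugacy class of $h$ in a Borel subgroup $B$ containing it lies in $h[B,B]$. Now the $H$-conjugates of $C$ generate a non-trivial closed subgroup \cite[7.5]{Humphreys} which is normal in $H$, and hence dense. So $H=G$, a contradiction.
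\end{proof}

\begin{thm}\label{th:main}
Let $X$ be a set of Morley rank $n\geqslant 1$ with a definable, faithful, transitive and generically $(n+2)$-transitive action of a connected group $G$ of finite Morley rank. Assume that
\begin{enumerate}[(a)]
\item $(G,X)$ is definable in $F\models ACF$, or
\item the Cherlin--Zilber conjecture is true.
\end{enumerate}
Then $(G,X)$ is definably isomorphic to $(\PGL_{n+1}(F),\mathbb{P}^n(F))$, where in case (b) $F$ is some definable algebraically closed field.
\end{thm}

\begin{proof}
We use induction on $n$; no separate base case is needed. Let $H$ be the stabiliser of a point $x\in X$. By Fact~\ref{fact:basic}(1), $\RM(G)\geqslant n(n+2)$.

\smallskip
\emph{Step 1: every infinite connected definable normal subgroup $N$ is transitive.}
By faithfulness the $N$-orbits are infinite. So, if $N$ is not transitive, the set $Y=G/NH$ of these orbits has rank $m$ with $1\leqslant m<n$. The group induced by $G$ on $Y$ is generically $(n+2)$-transitive by Fact~\ref{fact:basic}(2), so it has rank at least $m(n+2)$. By induction it is $\PGL_{m+1}$ acting on $\mathbb{P}^m$, over a field which has rank $1$ because $\RM(Y)=m$. So its rank is $m(m+2)$, a contradiction.

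\smallskip
\emph{Step 2: every definable solvable normal subgroup is finite.}
Otherwise, the last non-trivial term in the derived series of its connected component is an infinite connected definable abelian normal subgroup $A$ of $G$. By Step 1, $A$ is transitive, and hence regular. The bijection $a\mapsto ax$ identifies the conjugation action of $H$ on $A$ with the action of $H$ on $X$. This action is generically $(n+1)$-transitive by Fact~\ref{fact:basic}(3), which contradicts Lemma~\ref{lem:abelian}.

\smallskip
\emph{Step 3: case (a).}
A group definable in $F$ is definably isomorphic to an algebraic group \cite{Bouscaren}, and its definable subgroups are closed. A connected algebraic group with finite centre is linear \cite{Rosenlicht}. So Step 2 shows that $G$ is a semisimple linear algebraic group. Since $\dim G\geqslant n(n+2)$, Proposition~\ref{prop:reductive} completes the proof.

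\smallskip
\emph{Step 4: case (b).}
Let $\pi\colon G\to\overline{G}=G/Z$ be the quotient by the finite centre $Z$. Finite normal subgroups of $G$ are central, so by Step 2 the group $\overline{G}$ has no non-trivial abelian normal subgroup. By Fact~\ref{fact:standard}, $\overline{G}=S\times C$ with $S$ infinite and simple and $C$ connected. Suppose that $C\neq 1$. The groups $\pi^{-1}(S)^\circ$ and $\pi^{-1}(C)^\circ$ commute, since their commutator subgroup is connected and lies in $Z$. Both are transitive by Step 1, so both are regular. This gives $\RM(G)=2n$, which is too small. Hence $\overline{G}$ is simple, and Proposition~\ref{prop:simple} identifies $(\overline{G},\overline{G}/\pi(H))$ with $(\PGL_{n+1}(F),\mathbb{P}^n(F))$.

It remains to see that $Z=1$, for which we use the familiar argument with generic conjugates of a torus. Let $\overline{T}\leqslant\pi(H)$ be a maximal torus and put $T=\pi^{-1}(\overline{T})^\circ$. Then $\pi(T)=\overline{T}$ and $T\leqslant (HZ)^\circ\leqslant H$. Let $T^*$ be the set of $t\in T$ such that $\pi(t)$ is represented by a matrix with distinct eigenvalues. For such $t$ we have $C_{\overline{G}}(\pi(t))^\circ=\overline{T}$. The union $\Sigma$ of the conjugates of $T^*$ maps onto a dense open subset of $\overline{G}$, so $\RM(\Sigma)=\RM(G)$. As $G$ is connected, $\Sigma$ meets $z\Sigma$ for each $z\in Z$. Thus $gtg^{-1}=zt'$ for some $g\in G$ and $t,t'\in T^*$. Taking connected centralisers in $\overline{G}$, we see that $\pi(g)$ normalises $\overline{T}$. So $g$ normalises $T$, and $z\in T\leqslant H$. Since the action is faithful, $z=1$.
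\end{proof}

As in \cite{KR}, the theorem bounds the generic transitivity of all algebraic actions.

\begin{cor}
If a connected algebraic group is generically $k$-transitive on an irreducible variety of dimension $n\geqslant 1$, then $k\leqslant n+2$.
\end{cor}

\begin{proof}
Restrict to the open orbit and let $G$ be the group induced on it. If $k\geqslant n+2$, then Theorem~\ref{th:main}(a) and Fact~\ref{fact:basic}(1) give $n(n+2)=\dim G\geqslant kn$.
\end{proof}

\end{document}
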